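\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ul}{\underline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\Div}{\mathbf{Div}}
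\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\logSH}{\mathrm{log}\mathcal{SH}^{\mathrm{eff}}}
\newcommand{\ps}[1]{{}_{\bx}\mathrm{P}^{#1}_{\by}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Rigidity of tangential basepoints and the motivic fundamental groupoid without $\mathbb{A}^1$-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the motivic pointed path space at tangential basepoints over a noetherian base, with coefficients in the sphere spectrum and without $\A^1$-invariance, and we prove that the construction is unique. This extends a theorem of S. Tur-Dorvault on $\A^1$-invariant motives over a field. Both statements come from a rigidity theorem: for every multiplicative cohomology theory satisfying the axioms of logarithmic motivic homotopy theory, the space of functorial augmentations at tangential basepoints is contractible. We deduce that the Hodge realization of the motivic path space gives Hain's limit mixed Hodge structure, as Tur-Dorvault hoped, and we obtain compatible integral de Rham, crystalline and Breuil--Kisin realizations.
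\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be the complement of a simple normal crossings divisor in a smooth variety over a field $k$. P. Deligne \cite{De} defined the realizations of the prounipotent fundamental groupoid of $U$ at tangential basepoints. With A. B. Goncharov \cite{DG}, he proved that they come from mixed Artin--Tate motives when $U$ is unirational over a number field. Recently S. Tur-Dorvault \cite{TD} constructed, for every such $U$, a motivic pointed path space at tangential basepoints in the category $\mathcal{DA}(k,\Lambda)$ of $\A^1$-invariant motives, and computed its Betti and de Rham realizations and its periods.

Two questions left open in \cite{TD} are the extension to a general base and the comparison of the Hodge realization with the limit mixed Hodge structure of R. Hain \cite{Ha}. Moreover, the construction depends on $\A^1$-invariance, so that it does not reach integral de Rham, crystalline or prismatic cohomology.

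\smallskip

In this article we treat these three points together, by showing that there is exactly one functorial way to evaluate a cohomology theory at tangential basepoints. We work with the category $\logSH(S)$ of effective log motives of F. Binda, D. Park and P. A. {\O}stv{\ae}r \cite{BPO2}. The corresponding cohomology theories, which we call \textbf{log theories}, satisfy Nisnevich descent and are invariant under dividing covers and under products with $\square=(\PP^1,\infty)$ (definition \ref{theory}). Our main theorem is the following.

\begin{thm}[Corollary \ref{unique}, Theorems \ref{pathspace}, \ref{compare}, \ref{hodge} and \ref{padic}]\label{main}
Let $S$ be a connected noetherian scheme of finite Krull dimension. Let $X=(\ul X,D)$ be a smooth separated $S$-scheme of finite type with a relative simple normal crossings divisor, and let $\bx,\by$ be tangential basepoints of $X$ over $S$.
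\begin{itemize}
\item For every multiplicative log theory $E$, the space of families of augmentations $E(X)\to E(S)$ that are natural in $(X,\bx)$ is contractible. In particular there is an essentially unique natural family of morphisms of cocommutative coalgebras $\one\to M(X)$ in $\logSH(S)$.
\item We construct a filtered commutative algebra $\ps{m}X$, the \textbf{motivic pointed path space}, whose filtered pieces are formal duals of compact objects of $\logSH(S)$. It commutes with base change. As $\bx,\by$ vary, these algebras form a filtered cogroupoid with all higher coherences.
\item If $S=\Spec(k)$, the corresponding algebra in $\mathcal{DA}(k,\Lambda)$ is the motivic pointed path space of \cite{TD}.
\item If $S=\Spec(\mathbb C)$ and $\ul X$ is connected, the degree zero cohomology of its Hodge realization is $\OO(\pi_1^{\mathrm{un}}(U(\mathbb C),\bx,\by))$ with the limit mixed Hodge structure, where $U=\ul X\setminus D$.
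\item Over any noetherian affine base, its de Rham realization is the bar construction on the logarithmic de Rham complex. Over the ring of integers of a $p$-adic field it has a Breuil--Kisin realization, which specializes integrally to the de Rham realization and to the crystalline path space of the special fibre.
\end{itemize}
\end{thm}

\begin{rem}
The first point fails in the unstable category of log motivic spaces, and it fails if $\square$-invariance is omitted (proposition \ref{sharp}). As in \cite{TD}, passing from the path space to its degree zero part inside a category of motives requires a $t$-structure. We do not remove this hypothesis, and we take cohomology only after realization.
\end{rem}

\subsection{The case of ordinary basepoints}

Two sections $x,y$ of $U$ give two augmentations of the commutative algebra $h(U)$, the cohomological motive of $U$. The motivic pointed path space is the bar construction $\one\otimes_{h(U)}\one$. By a theorem of Beilinson \cite[Proposition 3.4]{DG}, the degree zero cohomology of its Betti realization is the coordinate ring of the prounipotent torsor of paths. This definition makes sense for any cohomology theory with values in $\mathbb E_\infty$-algebras. The whole problem at a tangential basepoint is therefore to produce an $\mathbb E_\infty$-augmentation.

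\subsection{The case of tangential basepoints}

In \cite{TD}, one restricts from $X$ to the log point $x^{\log}$ below $\bx$. One then inverts the restriction from the logarithmic normal space to $x^{\log}$, and evaluates at the tangent vector. Without $\A^1$-invariance the middle step is not available, as the map $k[t]\to k$ already shows. A Gysin sequence still gives an additive substitute, but this is not enough to form a bar construction.

We proceed differently. Let $\Pt_S$ be the category of all tangentially pointed pairs $(X,\bx)$. We prove that for every log theory $E$
\begin{equation}\label{rigid}
E(S)\xrightarrow{\ \sim\ }\colim_{(X,\bx)\in\Pt_S^{\op}}E(X).
\end{equation}
The statement is purely additive. But the colimit is sifted, so for a multiplicative theory it is also a colimit of algebras. This gives at once the existence of the augmentations, their coherence and their uniqueness.

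\subsection{Content of the paper}

In section \ref{geometry} we view tangential basepoints as ordinary morphisms from a non-integral log point. We then rewrite the colimit \eqref{rigid} as a colimit, over free monoids $Q$, of objects $\langle E\rangle_Q$. One can think of $\langle E\rangle_Q$ as the derived cohomology of the log point with monoid $Q$.

In section \ref{motives} we prove \eqref{rigid}. In general $\langle E\rangle_Q$ is larger than the cohomology of the log torus with character group $Q^{\gp}$. The key step is that multiplication by $2$ on $Q$ acts nilpotently on the difference, which we prove with a N\'eron dilatation. Multiplication by $2$ is a natural endomorphism of all monoids, so it acts as the identity on any colimit over $Q$. Hence the difference disappears in the colimit, and a similar argument disposes of the tori.

Section \ref{groupoid} constructs the path space, and section \ref{realizations} computes its realizations.

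\subsection{Remarks and relations with other works}

The closest work is \cite{TD}, from which we take the functoriality of tangential basepoints and the definition of the path space from motivic augmentations. Lemma \ref{idempotent} is a reformulation of the description of tangential basepoints by C. Dupont, E. Panzer and B. Pym \cite{DPP} in terms of the virtual morphisms of N. L. Howell \cite{Ho}. G. Shuklin \cite{Sh} defined $\A^1$-invariant motives that are functorial for such morphisms. Log geometry was used for tangential basepoints in $p$-adic Hodge theory by M. Olsson \cite[Chapter 9]{Ol2}, and for \'etale fundamental groups in \cite{HMN}.

Our strict models are charts of fibre products over Olsson's stack of log structures \cite{Ol1}. Lemma \ref{purity} is a case of the purity theorem of \cite{BPO1,BPO2}, which adapts that of F. Morel and V. Voevodsky \cite{MV}; we include the proof. The nearby cycles of section \ref{realizations} are those of A. Beilinson \cite{Be} and J. Ayoub \cite{Ay}. M. Levine \cite{Le} constructed tangential basepoints on mixed Tate curves by specialization, and we do not compare our construction with his cycle-theoretic model. To our knowledge, \eqref{rigid} is new even for $\A^1$-invariant theories over a field.

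\subsection*{Notations and conventions}

The base $S$ is as in theorem \ref{main}, with the trivial log structure. Log structures are Zariski, and $\ul X$ is the scheme underlying $X$. We write $\lSm_S$ for the category of separated fs log smooth $S$-schemes of finite type. All smooth schemes are separated and of finite type. We put $\square=(\PP^1,\infty)$ and $\G=(\PP^1,0+\infty)$. For a monoid $Q$, we write $\A_Q$ for $\Spec\OO_S[Q]$ with its canonical log structure.

Colimits are taken in the $\infty$-categorical sense. We use the following facts from \cite{HTT,HA}. A functor $F$ is \emph{initial}, meaning that $F^{\op}$ is cofinal, if and only if for every $b$ the category of arrows $F(a)\to b$ is weakly contractible. In particular left adjoints are initial. A category with finite coproducts is sifted, and sifted colimits of commutative algebras are computed on underlying objects.

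\section{Tangential basepoints in log geometry}\label{geometry}

This section contains the geometric part of the argument. We define the category $\Pt_S$, we show that colimits over it can be computed with schemes that are strict over some $\A_Q$, and we construct the dilatation used in section \ref{motives}.

\subsection{The idempotent log point}

Let $\Div_S\subset\lSm_S$ be the full subcategory of the log schemes $X=(\ul X,D_1+\dots+D_q)$ of the following form. The scheme $\ul X$ is smooth over $S$, and the $D_i$ are effective Cartier divisors such that any $r$ of them meet in a smooth $S$-scheme of codimension $r$, possibly empty. The log structure is generated by their local equations. Thus $D_i$ defines a global section $d_i$ of $\overline\MM_X=\MM_X/\OO^\times$, and the lifts of $d_i$ to $\MM_X$ are the local generators of $\OO(-D_i)$.

\begin{defi}
A \textbf{tangential basepoint} $\bx$ of $X$ consists of a section $x$ of $\ul X$ such that each $D_i$ either contains $x(S)$ or is disjoint from it, together with a generator of $x^*\OO(D_i)$ for each $i$ in the set $I_x=\{i: x(S)\subset D_i\}$.
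\end{defi}

Let $\{1,e\}$ be the monoid with $e^2=e$. We denote by $S^\natural$ the scheme $S$ with the non-integral log structure $\OO_S^\times\times\{1,e\}\to\OO_S$ given by $(u,1)\mapsto u$ and $(u,e)\mapsto0$.

\begin{lem}\label{idempotent}
Tangential basepoints of $X$ are in bijection with morphisms of log schemes $S^\natural\to X$ over $S$.
\end{lem}
\begin{proof}
Consider such a morphism, with underlying section $x$. A local equation of $D_i$ is sent to some $(u,1)$ or $(u,e)$, so it pulls back to a unit or to zero. As $S$ is connected, $D_i$ is disjoint from $x(S)$ or contains it.

The second component of $x^*\MM_X\to\OO_S^\times\times\{1,e\}$ is determined by $x$, since it equals $e$ exactly on the non-units. The first component is an arbitrary homomorphism $\lambda_{\bx}:x^*\MM_X\to\OO_S^\times$ that is the identity on $\OO_S^\times$. Since $x^*\overline\MM_X$ is the constant sheaf $\N^{I_x}$, such a homomorphism amounts to trivializations of $x^*\OO(-D_i)$ for $i\in I_x$.
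\end{proof}

\begin{defi}
We let $\Pt_S$ be the category of objects of $\Div_S$ under $S^\natural$. Its morphisms are called \textbf{pointed}. For $(X,\bx)\in\Pt_S$ we put $Q_{\bx}=\Gamma(S,x^*\overline\MM_X)=\N^{I_x}$.
\end{defi}

The category $\Pt_S$ has finite products, with terminal object $S$. Over a field, $\lambda_{\bx}$ is the virtual point of \cite{DPP}, so that $\Pt_S$ is the category of pointed diagrams of \cite[Section 2]{TD}.

\subsection{Strict models}

Let $\Mon$ be the category of finitely generated free commutative monoids and \emph{local} homomorphisms, that is, those sending nonzero elements to nonzero elements. Direct sums are coproducts in $\Mon$, so it is sifted. A pointed morphism $(Y,\by)\to(X,\bx)$ induces a morphism $Q_{\bx}\to Q_{\by}$ in $\Mon$.

For $Q\in\Mon$, the log scheme $\A_Q$ has a standard tangential basepoint at the origin, which sends every nonzero element of $Q$ to $(1,e)$.

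\begin{defi}
The category $\St_Q$ of \textbf{strict models} consists of the smooth $\ul\A_Q$-schemes $T$ equipped with a section $S\to T$ above the origin. We give $T$ the log structure and the tangential basepoint induced from $\A_Q$. For a functor $F$ from $\St_Q^{\op}$ to a cocomplete $\infty$-category, we put
\[\langle F\rangle_Q=\colim_{T\in\St_Q^{\op}}F(T).\]
\end{defi}

The category $\St_Q$ has the terminal object $\A_Q$. A morphism $\theta:Q\to Q'$ in $\Mon$ gives a base change functor $\theta^*:\St_Q\to\St_{Q'}$ and natural pointed morphisms $\theta^*T\to T$. We obtain a fibred category $\St\to\Mon^{\op}$ and a functor $\St\to\Pt_S$. In particular, if $F$ is defined on $\Pt_S^{\op}$, then $\langle F\rangle_Q$ is a covariant functor of $Q$.

\begin{prop}\label{strict}
The functor $\St\to\Pt_S$ is initial. Hence for every functor $F$ from $\Pt_S^{\op}$ to a cocomplete $\infty$-category,
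\[\colim_{Q\in\Mon}\langle F\rangle_Q\simeq\colim_{\Pt_S^{\op}}F.\]
\end{prop}
\begin{proof}
Fix $(X,\bx)$. The category of triples $(Q,T,f)$, with $T\in\St_Q$ and $f:T\to X$ pointed, is fibred over the opposite of the category of local homomorphisms $a:Q_{\bx}\to Q$. The latter has an initial object. It thus suffices to show that each fibre $\mathbf K_a$ is weakly contractible.

Put $a_i=a(d_i)\in Q$ for $i\in I_x$, and $a_i=0$ otherwise. Let $T$ be any $\ul\A_Q$-scheme, with the induced log structure. Call a morphism $f:T\to X$ \emph{adapted} if $f^*d_i=a_i$ in $\Gamma(T,\overline\MM_T)$ for all $i$. For $(T,f)\in\mathbf K_a$, the locus where these equalities hold is open and contains the basepoint. Since morphisms of $\St_Q$ are strict, restriction to this open subscheme is right adjoint to the inclusion of the adapted objects in $\mathbf K_a$. It remains to find a terminal adapted object.

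Let $\widetilde X\to\ul X$ be the $\G_m^q$-torsor of tuples $(t_1,\dots,t_q)$, where $t_i$ generates $\OO(-D_i)$. The images of the $t_i$ in $\OO_{\widetilde X}$ define a morphism $\widetilde X\to\A^q$. It is smooth, because the normal crossings condition makes the $dt_i$ linearly independent at every point. Put
\[T_a=\widetilde X\times_{\A^q}\ul\A_Q,\]
where $\ul\A_Q\to\A^q$ is given by the monomials $z^{a_i}$. This scheme is smooth over $\ul\A_Q$.

An adapted morphism $f:T\to X$ identifies the torsor of lifts of $d_i$ with the torsor of lifts of $a_i$, and the latter has the section $z^{a_i}$. So $f$ defines an $\ul\A_Q$-morphism $T\to T_a$. Conversely, such a morphism gives a chart $(t_i)$ of the pullback of $\MM_X$ to $T$, and $t_i\mapsto z^{a_i}$ defines an adapted morphism. These constructions are mutually inverse.

Apply this to the origin of $\A_Q$, whose log structure is $\OO_S^\times\times Q$. The pair $(\lambda_{\bx},a)$ is an adapted morphism from the origin to $X$, so it gives a basepoint of $T_a$. An adapted morphism $f:T\to X$ is pointed exactly when its restriction to the basepoint of $T$ is $(\lambda_{\bx},a)$, that is, when $T\to T_a$ preserves basepoints. Hence $T_a$ is the terminal adapted object.
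\end{proof}

Multiplication by $2$ is a natural endomorphism $[2]$ of the identity functor of $\Mon$. Consequently, for every functor $F$ on $\Mon$, the transformation $F([2]):F\to F$ induces the identity on $\colim F$. We will use this in two ways.

\begin{lem}\label{double}
Let $\CC$ be a cocomplete $\infty$-category.
\begin{enumerate}
\item Suppose that $\CC$ is stable. If $F:\Mon\to\CC$ is such that $F([2])$ is nilpotent on each $F(Q)$, then $\colim F=0$.
\item If $F$ is a functor from finitely generated free abelian groups to $\CC$, then the map $F(0)\to\colim_{Q\in\Mon}F(Q^{\gp})$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The colimit of $F$ is also that of the telescope of $F\to F\to\cdots$ along $F([2])$. This telescope vanishes objectwise.

(2) The category of finitely generated free abelian groups has the terminal object $0$, so it suffices to show that $Q\mapsto Q^{\gp}$ is cofinal. This means that the space $\colim_Q\Hom(L,Q^{\gp})$ is contractible for each such group $L$. As $\Mon$ is sifted, this space underlies the same colimit taken in connective complexes of abelian groups. On that complex $[2]$ acts both as the identity and as multiplication by $2$. So the complex is zero.
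\end{proof}

\subsection{A dilatation}\label{notation}

Let $Q=Q'\oplus\N$ and $B=\ul\A_{Q'}$, so that $\ul\A_Q=B\times\A^1$. Let $t$ be the last coordinate. For $Y$ smooth over $B\times\A^1$, we write $Y_0$ for the fibre $t=0$. We consider the functors
\[u:\St_{Q'}\to\St_Q,\quad T\mapsto T\times\A^1,\qquad\qquad\rho:\St_Q\to\St_{Q'},\quad Y\mapsto Y_0.\]
Let $\sigma:Q\to Q$ be the identity on $Q'$ and multiplication by $2$ on $\N$. Then $\rho u=\mathrm{id}$, $\sigma^*u=u$ and $\rho\sigma^*=\rho$.

\begin{lem}\label{dilatation}
There are a functor $\Dil:\St_Q\to\St_Q$ and natural transformations $\alpha:\Dil\to\sigma^*$ and $\beta:\Dil\to u\rho$ such that $\rho\alpha=\rho\beta$ as transformations $\rho\Dil\to\rho$.
\end{lem}
\begin{proof}
Write $s$ for the last coordinate on $\sigma^*Y$, so that $t=s^2$. Put $Z=\sigma^*Y\times_BY_0$. This scheme is smooth over $Y_0\times\A^1$ through the second projection and $s$. Modulo $s^2$, it is $(Y_0\times_BY_0)[s]/(s^2)$. Let $\Delta\subset Y_0\times_BY_0$ be the diagonal, and let $J\subset\OO_Z$ be the ideal of $\Delta[s]/(s^2)$. We define
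\[\Dil(Y)=\Spec_Z\OO_Z[J/s],\qquad\OO_Z[J/s]\subset\OO_Z[1/s].\]
This is functorial in $Y$.

Outside $\Delta$, the scheme $\Dil(Y)$ is $Z[1/s]$. Near a point of $\Delta$, choose \'etale coordinates $w=(w_1,\dots,w_n)$ of $Y$ over $B\times\A^1$, and let $w'$ be their restrictions to the second factor $Y_0$. Then $w-w'$ is a system of \'etale coordinates of $Z$ over $Y_0\times\A^1$, and $J=(s^2,w-w')$. So $\Dil(Y)$ is obtained by adjoining $\xi=(w-w')/s$, and $\xi$ is a system of \'etale coordinates of $\Dil(Y)$ over $Y_0\times\A^1$.

It follows that $\Dil(Y)$ is smooth over $B\times\A^1$ and that its fibre $s=0$ lies above $\Delta$. The ideal generated by $J/s$ is locally $(s,\xi)$, so it cuts out a natural section of this fibre over $\Delta\simeq Y_0$. We point $\Dil(Y)$ by the image of the basepoint of $Y$ under this section.

Let $\alpha$ and $\beta$ be induced by the projections of $Z$ to $\sigma^*Y$ and to $Y_0\times\A^1$. They are pointed. They agree on the fibre $s=0$, because it lies above $\Delta$.
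\end{proof}

\section{Log motives and motivic tangential basepoints}\label{motives}

In this section we state and prove the rigidity theorem. We then deduce the existence and uniqueness of motivic tangential basepoints.

\subsection{Log theories}

Recall that a dividing cover is a surjective proper log \'etale monomorphism, for instance a log blow-up \cite{BPO1}.

\begin{defi}\label{theory}
A \textbf{log theory} over $S$ is a functor $E:\lSm_S^{\op}\to\CC$ to a presentable stable $\infty$-category such that:
\begin{itemize}
\item $E(\emptyset)=0$, and $E$ sends strict Nisnevich distinguished squares to cartesian squares;
\item $E$ inverts dividing covers;
\item $E$ inverts the projections $X\times\square\to X$.
\end{itemize}
It is \textbf{multiplicative} if $\CC$ is presentably symmetric monoidal and $E$ is equipped with a lift to $\CAlg(\CC)$.
\end{defi}

By definition, $\logSH(S)$ is the category of log theories with values in spectra \cite{BPO2}. If $E$ is a log theory, so is $E(-\times T)$ for every $T\in\lSm_S$.

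\begin{thm}[Rigidity]\label{rigidity}
For every log theory $E$ over $S$, the morphism $E(S)\to\colim_{\Pt_S^{\op}}E$ is an equivalence.
\end{thm}

The proof occupies the rest of this subsection and the next two. We first introduce log tori. Extend $E$ to presheaves on $\lSm_S$ so that it sends colimits to limits. For a finitely generated free abelian group $L$, let $\G_L$ be the presheaf $T\mapsto\Hom(L,\Gamma(T,\MM_T^{\gp}))$. There is a morphism $\A_Q\to\G_{Q^{\gp}}$, natural in $Q$. For $Q=\N^r$ it factors through $\G^r$.

\begin{lem}\label{torus}
The morphism $E(\G_{\Z^r})\to E(\G^r)$ is an equivalence.
\end{lem}
\begin{proof}
The log scheme $\G$ represents the sections $m$ of $\MM^{\gp}$ such that locally $m$ or $m^{-1}$ lies in $\MM$. Given $T\to\G_\Z$, write the corresponding section locally as $m=a/b$ with $a,b\in\MM_T$. The pullback of $\G\to\G_\Z$ to $T$ is then locally the log blow-up of the ideal $(a,b)$, so it is a dividing cover. Hence every pullback of $\G^r\to\G_{\Z^r}$ to a representable presheaf is a dividing cover. We conclude by writing $\G_{\Z^r}$ as a colimit of representable presheaves.
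\end{proof}

\subsection{Purity}

We keep the notation of subsection \ref{notation}. For $Y$ smooth over $B\times\A^1$, let $Y^+$ and $Y^-$ denote $Y$ with the log structure induced from $\A_Q$ and from $\A_{Q'}$ respectively. We put
\[\Res(Y)=\cofib\big(E(Y^-)\to E(Y^+)\big).\]
The two log structures agree outside $Y_0$. By Nisnevich descent, $\Res$ therefore satisfies \emph{excision}: it inverts the \'etale morphisms that are isomorphisms over $Y_0$.

\begin{lem}\label{purity}
There is an equivalence $\Res(Y)\simeq\Res(Y_0\times\A^1)$, natural in the smooth $B\times\A^1$-scheme $Y$.
\end{lem}
\begin{proof}
Let $V\to\PP^1$ be the total space of $\OO(-1)$. Its fibre at $\lambda\ne\infty$ is the line $\mu=\lambda\nu$ in the plane with coordinates $(\mu,\nu)$. Let $V^-$ be $V$ with the log structure of the fibre $\lambda=\infty$, and let $V^+$ be obtained by adding the zero section to the boundary. The scheme $Y\times_{\A^1,\mu}V$ is smooth over $B\times V$, so it inherits two log structures from $\A_{Q'}\times V^\pm$. Let $\Res'(Y)$ be the corresponding cofibre. The fibres at $\lambda=1$ and $\lambda=0$ are $Y$ and $Y_0\times\A^1$, which gives natural morphisms
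\[\Res(Y)\longleftarrow\Res'(Y)\longrightarrow\Res(Y_0\times\A^1).\]
We show that both are equivalences.

All three terms satisfy Zariski descent in $Y$ and excision. We may thus assume that $Y$ is \'etale over $B\times\A^1\times\A^n$. The fibre product of $Y$ and $Y_0\times\A^1$ over this scheme is \'etale over both factors. Its fibre at $t=0$ contains the diagonal copy of $Y_0$ as an open and closed subscheme. After removing the rest of that fibre, excision reduces us to the case $Y=Y_0\times\A^1$. Replacing $E$ by $E(Y_0\times-)$, we may assume that $Q'=0$ and $Y=\A^1$.

Compactify $V$ to a $\PP^1$-bundle $\overline V$, and add the section at infinity to both boundaries. By excision this does not change the cofibres. It suffices to show that $E$ inverts the inclusions of the fibres $\lambda=0,1$ in $\overline V{}^-$ and in $\overline V{}^+$.

The log scheme $\overline V{}^-$ is a Zariski locally trivial $\square$-bundle over $\square$. So $E(\overline V{}^-)\simeq E(\square)\simeq E(S)$, which settles this case.

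The surfaces $\overline V{}^+$ and $\square\times\G$ are toric in the coordinates $(\lambda,\nu)$. Their fans share the rays $(1,0)$, $(0,1)$ and $(0,-1)$, and the remaining rays are $(-1,1)$ and $(-1,0)$ respectively. In both surfaces the boundary consists of all toric divisors except that of $(1,0)$. The fan with all five rays is a star subdivision of each of the two fans, at a cone not containing $(1,0)$. So the two surfaces have a common log blow-up, which is an isomorphism over $\lambda\neq\infty$. Hence $E(\overline V{}^+)\simeq E(\square\times\G)\simeq E(\G)$, compatibly with restriction to the two fibres.
\end{proof}

\subsection{The squaring map}

The morphisms $\A_Q\to\G_{Q^{\gp}}$ and the objects $\A_Q\in\St_Q$ give a morphism $E(\G_{Q^{\gp}})\to\langle E\rangle_Q$, natural in $Q\in\Mon$. Let $C_E(Q)$ be its cofibre.

\begin{prop}\label{nilpotent}
For every log theory $E$ and every $Q\in\Mon$, the endomorphism $[2]$ of $C_E(Q)$ is nilpotent.
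\end{prop}
\begin{proof}
We argue by induction on the rank $r$ of $Q$, for all $E$ at once. If $r=0$, then $S$ is an initial object of $\St_0$, so $\langle E\rangle_0=E(S)$ and $C_E(0)=0$.

Let $Q=Q'\oplus\N$. We only use the endomorphisms of $Q$ that multiply each generator by a positive integer. These act on $\G^r$, so by lemma \ref{torus} we may replace $\G_{Q^{\gp}}$ by $\G^r$. Put $E'=E(-\times\G)$. The open immersions $(T\times\A^1)^+\subset T\times\G$ give an equivariant factorization
\[E(\G^r)=E'(\G^{r-1})\longrightarrow\langle E'\rangle_{Q'}\longrightarrow\langle E\rangle_Q.\]
The endomorphism $[2]$ is the composite of two commuting endomorphisms, namely $\sigma$ and multiplication by $2$ on $Q'$. The cofibre of the first arrow is $C_{E'}(Q')$, on which multiplication by $2$ on $Q'$ is nilpotent by induction. It therefore suffices to prove that $\sigma$ acts by zero on the cofibre $C$ of the second arrow.

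\smallskip
\emph{Step 1: description of $C$.} Let $\phi:\St_Q\to\St_{Q'}$ be the functor that forgets $t$, so that $Y^-=\phi(Y)$. We have a $\sigma$-equivariant square
\[\begin{tikzcd}
\langle E(-\times\square)\rangle_{Q'}\arrow[r]\arrow[d]&\langle E(-\times\G)\rangle_{Q'}\arrow[d]\\
\langle E\phi\rangle_Q\arrow[r]&\langle E\rangle_Q.
\end{tikzcd}\]
The functor $\phi$ is left adjoint to $u$, hence initial, so $\langle E\phi\rangle_Q\to\langle E\rangle_{Q'}$ is an equivalence. The composite
\[\langle E\rangle_{Q'}\xrightarrow{\sim}\langle E(-\times\square)\rangle_{Q'}\to\langle E\phi\rangle_Q\xrightarrow{\sim}\langle E\rangle_{Q'}\]
is induced by the counit $\phi u\to\mathrm{id}$, so it is the identity. Thus the left vertical arrow is an equivalence.

By excision, the horizontal cofibres are $\langle\Res\circ u\rangle_{Q'}$ and $\langle\Res\rangle_Q$. For any functor $F:\St_Q^{\op}\to\CC$, put
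\[c(F)=\cofib\big(\kappa:\langle Fu\rangle_{Q'}\to\langle F\rangle_Q\big).\]
We have shown that $C\simeq c(\Res)$.

\smallskip
\emph{Step 2: reduction to the special fibre.} The action of $\sigma$ on $C$ is the composite
\[c(\Res)\longrightarrow c(\Res\circ\sigma^*)\longrightarrow c(\Res).\]
The first arrow comes from the morphisms $\sigma^*Y\to Y$. The second is the value at $F=\Res$ of the morphism $c(F\sigma^*)\to c(F)$ induced by the functor $\sigma^*$ on index categories, which is natural in $F$. We show that this second arrow vanishes. By lemma \ref{purity}, we may do so for $F=R\rho$, where $R$ is a functor on $\St_{Q'}^{\op}$.

In this case $F\sigma^*=F$, and our arrow is induced by the endomorphism
\[\sigma_!:\langle R\rho\rangle_Q=\langle R\rho\sigma^*\rangle_Q\longrightarrow\langle R\rho\rangle_Q.\]
The morphism $\kappa:\langle R\rangle_{Q'}\to\langle R\rho\rangle_Q$ has a retraction $\pi$, induced by $\rho$. So the projection $\langle R\rho\rangle_Q\to c(R\rho)$ is a split epimorphism, and it is enough to show that $\sigma_!\simeq\kappa\pi$.

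\smallskip
\emph{Step 3: the dilatation.} The endomorphisms $\sigma_!$ and $\kappa\pi$ are induced by the endofunctors $\sigma^*$ and $u\rho$ of the index category. Let $\Dil_!:\langle R\rho\Dil\rangle_Q\to\langle R\rho\rangle_Q$ be induced by $\Dil$. The natural transformations of lemma \ref{dilatation} give homotopies
\[\sigma_!\simeq\Dil_!\circ\langle R(\rho\alpha)\rangle_Q,\qquad\kappa\pi\simeq\Dil_!\circ\langle R(\rho\beta)\rangle_Q.\]
Since $\rho\alpha=\rho\beta$, the right-hand sides coincide.
\end{proof}

\begin{proof}[Proof of theorem \ref{rigidity}]
The morphism of the theorem is the composite
\[E(S)=E(\G_0)\longrightarrow\colim_{Q}E(\G_{Q^{\gp}})\longrightarrow\colim_Q\langle E\rangle_Q\longrightarrow\colim_{\Pt_S^{\op}}E.\]
The first arrow is an equivalence by lemma \ref{double}(2). The second has cofibre $\colim_QC_E(Q)$, which vanishes by proposition \ref{nilpotent} and lemma \ref{double}(1). The third is an equivalence by proposition \ref{strict}.
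\end{proof}

\subsection{Motivic tangential basepoints}

\begin{cor}\label{unique}
Let $E$ be a multiplicative log theory and let $A$ be a commutative $E(S)$-algebra. The space of families of $E(S)$-algebra morphisms $E(X)\to A$, natural in $(X,\bx)\in\Pt_S$, is contractible.
\end{cor}
\begin{proof}
This is the space of morphisms from $\colim_{\Pt_S^{\op}}E$ to $A$, where the colimit is taken in $E(S)$-algebras. The category $\Pt_S^{\op}$ has finite coproducts, so it is sifted and the colimit is computed in $\CC$. By theorem \ref{rigidity} it is the initial $E(S)$-algebra.
\end{proof}

\begin{defi}
We denote by $\varepsilon_{\bx}:E(X)\to E(S)$ the natural family obtained for $A=E(S)$, and we call it the \textbf{tangential augmentation}.
\end{defi}

\begin{cor}\label{compatible}
If $\bx$ is an ordinary section $x$ of $\ul X\setminus D$, then $\varepsilon_{\bx}=x^*$. Tangential augmentations are canonically compatible with:
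\begin{enumerate}
\item morphisms of multiplicative log theories;
\item symmetric monoidal colimit-preserving functors $\CC\to\CC'$;
\item base change along any morphism $S'\to S$ of bases.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion is naturality for the pointed morphism $x:S\to X$. In each of the three cases, we have two natural families to which corollary \ref{unique} applies. For (3), given a theory $E'$ over $S'$, we use the theory $X\mapsto E'(X\times_SS')$ over $S$.
\end{proof}

We now apply this to the universal theory. The category $\logSH(S)$ is obtained from presheaves of spectra on $\lSm_S$ by imposing the conditions of definition \ref{theory}, which involve only finite limits. So it is compactly generated by the motives $M(X)$, and $M(X)\otimes M(Y)\simeq M(X\times Y)$. Let $\logSH(S)^\omega$ be its subcategory of compact objects, and put
\[\mathcal H(S)=\mathrm{Ind}\big((\logSH(S)^\omega)^{\op}\big).\]
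We write $h(X)\in\mathcal H(S)$ for the object $M(X)$, and call it the \textbf{formal dual} of $M(X)$. The functor $h$ is a multiplicative log theory. Its tangential augmentations $h(X)\to\one$ are exactly the coalgebra morphisms $\one\to M(X)$ of theorem \ref{main}.

Say that a multiplicative theory $E$ satisfies the \emph{K\"unneth formula} if $E(S)\simeq\one$ and $E(X)\otimes E(Y)\simeq E(X\times Y)$ through the natural maps. By the universal property of $\logSH(S)^\omega$, such a theory is of the form $\mathrm R_E\circ h$ for a symmetric monoidal colimit-preserving \textbf{realization functor} $\mathrm R_E:\mathcal H(S)\to\CC$.

\begin{prop}\label{sharp}
Let $k$ be a field. There is no family of points $*\to X$, natural in $(X,\bx)\in\Pt_k$, in the unstable category $\mathrm{log}\mathcal H(k)$ of \cite{BPO2}. Theorem \ref{rigidity} becomes false if $\square$-invariance is omitted from definition \ref{theory}.
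\end{prop}
\begin{proof}
Let $C$ be an elliptic curve with origin $c$. There are pointed morphisms $\Spec(k)\to(C,\emptyset)\leftarrow(C,c)$. So a natural family would give a point of $(C,c)$ lifting the point $c$ of $(C,\emptyset)$. Apply the functor $X\mapsto X\setminus\partial X$ to the Morel--Voevodsky category \cite{BPO2}. Both $C$ and $C\setminus c$ are $\A^1$-rigid, so we would obtain a rational point of $C\setminus c$ mapping to $c$, which is absurd.

For the second statement, consider the formal duals of the free Nisnevich sheaves of abelian groups $\Z(X\setminus\partial X)$ on smooth $k$-schemes. They satisfy the first two axioms. If theorem \ref{rigidity} held for them, the same argument would give an element of $\Z[(C\setminus c)(k)]$ mapping to $[c]\in\Z[C(k)]$.
\end{proof}

\section{The motivic fundamental groupoid}\label{groupoid}

In this section we form the bar construction on the tangential augmentations. We keep track of the length filtration and of the higher coherences of the groupoid structure, and we compare the result with \cite{TD}.

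\subsection{The filtered bar construction}

Let $\CC$ be a presentably symmetric monoidal stable $\infty$-category, and let $A\in\CAlg(\CC)$. Put $\overline A=\cofib(\one\to A)$. We filter $A$ by $F_0A=\one$ and $F_nA=A$ for $n\geq1$. This is a filtered commutative algebra. Indeed, the algebra morphism $\one\to A$ is a lax symmetric monoidal functor $(\{0<1\},\max)\to\CC$, which we compose with the monoidal functor $n\mapsto\min(n,1)$ on $(\N,\leq,+)$. An augmentation $x$ of $A$ makes $\one$, with the constant filtration, a filtered $A$-algebra $\one_x$.

For a nonempty finite family of augmentations, let
\[\mathrm P(x_0,\dots,x_n)=\one_{x_n}\otimes_A\dots\otimes_A\one_{x_0}\]
be the coproduct of the $\one_{x_i}$ in filtered $A$-algebras. It is functorial for all maps of finite sets that respect the labels $x_i$.

\begin{prop}\label{bar}
This functor is a \textbf{cogroupoid} in filtered commutative algebras. That is, $\mathrm P(x)\simeq\one$, and for every ordering of the family the natural morphism
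\[\mathrm P(x_{n-1},x_n)\otimes\dots\otimes\mathrm P(x_0,x_1)\longrightarrow\mathrm P(x_0,\dots,x_n)\]
is an equivalence. Moreover $\mathrm{gr}_n\mathrm P(x,y)\simeq(\overline A[1])^{\otimes n}$.
\end{prop}
\begin{proof}
The first statement is the associativity of pushouts, since tensoring over $\one_{x_i}$ is tensoring over the unit. For the second, $\mathrm{gr}$ is symmetric monoidal and preserves colimits. We have $\mathrm{gr}A=\one\oplus\overline A$ with $\overline A$ in weight $1$. So the weight $n$ part of the normalized bar complex of $\mathrm{gr}A$ is $\overline A^{\otimes n}$, placed in simplicial degree $n$.
\end{proof}

The morphism $\mathrm P(x,z)\to\mathrm P(x,y,z)\simeq\mathrm P(y,z)\otimes\mathrm P(x,y)$ is the deconcatenation, and the transposition gives the antipode. Proposition \ref{bar} thus refines the homotopy Hopf algebroid of \cite[Section 4.1]{TD}.

\subsection{The motivic pointed path space}

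\begin{defi}
Let $E$ be a multiplicative log theory, and let $\bx,\by$ be tangential basepoints of $X\in\Div_S$. Working in $E(S)$-modules, we define the filtered algebra
\[\ps{E}X=\mathrm P(\varepsilon_{\bx},\varepsilon_{\by})=E(S)\otimes_{E(X)}E(S).\]
For $E=h$ we write $\ps{m}X\in\CAlg(\mathcal H(S))$, and we call it the \textbf{motivic pointed path space}.
\end{defi}

\begin{thm}\label{pathspace}
The algebras $\ps{E}X$ form a filtered cogroupoid. It is functorial in $(X,\bx,\by)$ and in $E$, and it is compatible with symmetric monoidal colimit-preserving functors and with base change. Each $F_n\,\ps{m}X$ is the formal dual of a compact object of $\logSH(S)$. If $E$ satisfies the K\"unneth formula, then $\mathrm R_E(\ps{m}X)\simeq\ps{E}X$.
\end{thm}
\begin{proof}
Combine proposition \ref{bar} with corollary \ref{compatible}. The object $F_n\,\ps{m}X$ is a finite extension of shifted tensor powers of $\overline{h(X)}$, so it is compact in $\mathcal H(S)$.
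\end{proof}

\begin{thm}\label{compare}
Let $S=\Spec(k)$, and let $E(X)\in\CAlg(\mathcal{DA}(k,\Lambda))$ be the cohomological motive of $X\setminus\partial X$. The tangential augmentations of $E$ are canonically equivalent to those of \cite{TD}, and $\ps{E}X$ is the motivic pointed path space of \cite{TD}. In characteristic zero, it is a realization of $\ps{m}X$.
\end{thm}
\begin{proof}
The functor $X\mapsto X\setminus\partial X$ preserves Nisnevich squares, inverts dividing covers and sends $\square$ to $\A^1$. So $E$ is a multiplicative log theory. The augmentations of \cite[Section 3.3]{TD} are constructed as a functor from $\Pt_k^{\op}$ to augmented commutative algebras lifting $E$. Hence corollary \ref{unique} applies. In characteristic zero the motives of smooth varieties are dualizable, so $E$ satisfies the K\"unneth formula.
\end{proof}

In particular, the computations of the Betti realization and of the periods in \cite{TD} apply to $\ps{m}X$.

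\section{Realizations}\label{realizations}

We first show that the path space at tangential basepoints is the nearby cycle of a family of ordinary path spaces. This gives the Hodge and $\ell$-adic realizations. We then turn to theories that are not $\A^1$-invariant. In both cases, the augmentations are identified by their naturality.

\subsection{Nearby cycles}

Let $k$ be a field, and let $\DD$ be one of the following six-functor formalisms on $k$-varieties: $\mathcal{SH}$, $\mathcal{DA}(-,\Lambda)$, $\mathrm{Ind}\,\mathrm D^b_c(-,\Q_\ell)$ with $\ell$ invertible in $k$, or $\mathrm{Ind}\,\mathrm D^b(\mathrm{MHM}(-))$ for $k=\mathbb C$. For the last one we use the $\infty$-categorical enhancement of S. Tubach \cite{Tu}. For $p:U\to\Spec(k)$ put $H(U)=p_*\one$. As in theorem \ref{compare}, $E(X)=H(X\setminus\partial X)$ is a multiplicative log theory.

Let $t:C\to\A^1$ be an \'etale morphism such that $t^{-1}(0)$ is a single rational point $c$. Write $i$ and $j$ for the inclusions of $c$ and of $C^\circ=C\setminus c$. The functor $\chi=i^*j_*$ is lax symmetric monoidal and preserves colimits. By relative purity, $\chi(p^*A)\simeq A\otimes\chi(\one)$ for all $A\in\DD(k)$.

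\begin{lem}\label{curve}
The morphism $t^*:H(\G_m)\to\chi(\one)$ is an equivalence. The tangential augmentation of $(C,c)$ at $\partial/\partial t$ is the composite
\[H(C^\circ)\longrightarrow\chi(\one)\simeq H(\G_m)\xrightarrow{\ 1^*\ }\one.\]
\end{lem}
\begin{proof}
For $(X,\bx)\in\Pt_k$, let $j_X$ be the inclusion of $X\setminus\partial X$ in $\ul X$, and put $K(X,\bx)=x^*j_{X*}\one$. The base change morphisms make $K$ a functor $\Pt_k^{\op}\to\CAlg(\DD(k))$, with a natural morphism $E\to K$. By smooth base change, $K(\A_Q)\to K(T)$ is an equivalence for every $T\in\St_Q$. As $\St_Q$ is weakly contractible, we get $\langle K\rangle_Q\simeq K(\A_Q)$.

Let $\mathbb T_Q$ be the torus with character group $Q^{\gp}$. The natural morphism $H(\mathbb T_Q)=E(\A_Q)\to K(\A_Q)$ is an equivalence. Indeed, by purity $j_{\A_Q*}\one$ is an iterated extension of twists and shifts of constant objects on coordinate subspaces. For each of these, global sections and the fibre at the origin agree by $\A^1$-invariance. Since $C\in\St_\N$, this proves the first assertion.

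Proposition \ref{strict} and lemma \ref{double}(2) now give
\[\colim_{\Pt_k^{\op}}K\simeq\colim_{Q\in\Mon}H(\mathbb T_Q)\simeq\one.\]
Both colimits are sifted, so $K$ has a natural augmentation. Its composite with $E\to K$ is the tangential augmentation, by corollary \ref{unique}. Its restriction to the algebras $H(\mathbb T_Q)$ is their unique augmentation natural in $Q$, and so it is evaluation at $1\in\mathbb T_Q$.
\end{proof}

Using this augmentation of $\chi(\one)$, we define the \textbf{unipotent nearby cycles} of $F\in\DD(C^\circ)$ by
\[\psi(F)=\chi(F)\otimes_{\chi(\one)}\one.\]

Let $X\in\Div_k$ and $U=X\setminus\partial X$. Let $\gamma,\delta:(C,c)\to X$ be morphisms of log schemes sending $\partial/\partial t$ to $\bx$ and $\by$. Such data exist for all $\bx,\by$: choose \'etale coordinates on $X\times X$ at $(x,y)$ adapted to the divisor, and pull back a suitable line through the origin. The restrictions $\gamma,\delta:C^\circ\to U$ define two augmentations of $p^*H(U)\in\CAlg(\DD(C^\circ))$. Let ${}_\gamma\mathrm P_\delta$ be their bar construction. Its fibre at a point $z$ of $C^\circ$ is the ordinary path space of $U$ at $\gamma(z),\delta(z)$.

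\begin{prop}\label{nearby}
There is an equivalence of filtered algebras $\psi({}_\gamma\mathrm P_\delta)\simeq\ps{E}X$, compatible with the cogroupoid structures.
\end{prop}
\begin{proof}
The functor $\psi$ is lax symmetric monoidal and preserves colimits, and $\psi p^*\simeq\mathrm{id}$ as lax monoidal functors. So $\psi$ is symmetric monoidal on the subcategory generated under colimits by the objects $p^*A$. It therefore commutes with the construction of proposition \ref{bar} for the algebra $p^*H(U)$. It sends the augmentation defined by $\gamma$ to
\[H(U)\xrightarrow{\gamma^*}H(C^\circ)\longrightarrow\chi(\one)\longrightarrow\one.\]
This is $\varepsilon_{\bx}$, by lemma \ref{curve} and naturality for the pointed morphism $\gamma$. The same holds for $\delta$.
\end{proof}

\subsection{The Hodge and $\ell$-adic realizations}

Let $\DD$ now be given by mixed Hodge modules or by $\ell$-adic sheaves. Call $V$ \emph{unipotent} if it is an admissible variation of mixed Hodge structure (resp.\ a lisse sheaf) on $C^\circ$ which is an iterated extension of objects pulled back from $\Spec(k)$. Write $V_{\lim}$ for its limit mixed Hodge structure at $\partial/\partial t$ (resp.\ its fibre at Deligne's tangential basepoint $\partial/\partial t$ \cite[\S15]{De}). Let $N:V_{\lim}\to V_{\lim}(-1)$ be the logarithm of the monodromy.

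We use the following fact: $\chi(V)$ has cohomology $\ker N$ in degree $0$, $\operatorname{coker}N$ in degree $1$, and none in other degrees, functorially in $V$. In the Hodge case this is due to M. Saito \cite[2.24 and Theorem 3.27]{Sa}. In the $\ell$-adic case it is the cohomology of the inertia group, which acts through $\Z_\ell(1)$.

By proposition \ref{bar}, the cohomology sheaves of ${}_\gamma\mathrm P_\delta$ are filtered colimits of unipotent objects. In the Hodge case, with $U$ connected, $\mathrm H^0({}_\gamma\mathrm P_\delta)$ is the variation of Hain and Zucker \cite{HZ}. Its fibre at $z$ is $\OO(\pi_1^{\mathrm{un}}(U(\mathbb C),\gamma(z),\delta(z)))$ with its usual mixed Hodge structure; see \cite[\S3]{DG} and \cite[Chapter 3]{BF}.

\begin{thm}\label{hodge}
There is an isomorphism of algebras in ind-mixed Hodge structures (resp.\ in ind-Galois representations)
\[\mathrm H^0(\ps{E}X)\simeq\mathrm H^0({}_\gamma\mathrm P_\delta)_{\lim},\]
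compatible with the cogroupoid structures. In particular, for $U$ connected over $\mathbb C$, the Hodge realization of the motivic pointed path space of \cite{TD} has as degree zero cohomology the limit mixed Hodge structure on $\OO(\pi_1^{\mathrm{un}}(U(\mathbb C),\bx,\by))$.
\end{thm}
\begin{proof}
We claim that for $V$ unipotent there is a natural and multiplicative equivalence $\psi(V)\simeq V_{\lim}$, with $V_{\lim}$ in degree $0$. This is Beilinson's description of nearby cycles \cite{Be}, whose proof we recall.

Let $\mathcal L$ be the bar construction of $p^*H(\G_m)$ at the sections $t$ and $1$. The functor $\chi$ preserves colimits and commutes with tensor products by constant dualizable objects. Hence
\[\chi(V\otimes\mathcal L)\simeq\chi(V)\otimes_{H(\G_m)}\one=\psi(V).\]
The algebra $\mathcal L$ is the union of the symmetric powers of the Kummer extension of $\one(-1)$ by $\one$ defined by $t$. The limit of this extension at $\partial/\partial t$ is split. So $\mathcal L_{\lim}=\bigoplus_{n\geq0}\one(-n)$ is a polynomial algebra in one variable $w$, on which $N$ acts as $d/dw$. On $V_{\lim}[w]$ the operator $N+d/dw$ is surjective, and evaluation at $w=0$ maps its kernel isomorphically onto $V_{\lim}$. This proves the claim.

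It follows that $\psi$ commutes with taking cohomology on the objects $F_n\,{}_\gamma\mathrm P_\delta$, and hence on their colimit. Proposition \ref{nearby} gives the isomorphism.

For the last statement, the Hodge realization of \cite{Tu} is symmetric monoidal, preserves colimits and commutes with the six operations. By theorems \ref{compare} and \ref{pathspace}, it sends the path space of \cite{TD} to $\ps{E}X$.
\end{proof}

\subsection{The integral de Rham, crystalline and Breuil--Kisin realizations}

By \cite{BPO2}, $\logSH(S)$ can also be defined from the log smooth schemes with smooth underlying scheme, by imposing strict Nisnevich descent and $(\PP^n,\PP^{n-1})$-invariance. The following multiplicative log theories are known to be representable in this way \cite{BPO1,BLMP}.
\begin{itemize}
\item For $S=\Spec(R)$, the complex $\mathbf R\Gamma(X,\Omega^\bullet_{X/R})$ of logarithmic forms with its Hodge filtration. The invariance holds because $\Omega^1_{\PP^n}(\log\PP^{n-1})\simeq\OO(-1)^n$.
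\item For a perfect field $\mathbb F$ of characteristic $p$, log crystalline cohomology over $W=W(\mathbb F)$, with values in $p$-complete $W$-modules and with its Frobenius. On reductions of log smooth $W$-schemes it is the $p$-completed de Rham cohomology of the lift \cite{Ka}.
\item For a finite extension $K/\Q_p$ with residue field $\mathbb F$ and a chosen uniformizer, the Breuil--Kisin cohomology of log smooth $\OO_K$-schemes \cite[Section 1.3]{BLMP}. It takes values in $(p,z)$-complete $\mathbb E_\infty$-algebras over $\mathfrak S=W[[z]]$ and has a semilinear Frobenius. Its base changes along the Frobenius-twisted maps $\mathfrak S\to\OO_K$ and $\mathfrak S\to W$ are $p$-completed de Rham cohomology and the crystalline cohomology of the special fibre.
\end{itemize}
These theories satisfy the K\"unneth formula, by reduction to Hodge cohomology. So they define realizations of $\ps{m}X$, which we denote by $\ps{\mathrm{dR}}X$, $\ps{\mathrm{crys}}X$ and $\ps{\mathrm{BK}}X$. Tensor products are completed in the $p$-adic cases.

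\begin{thm}\label{padic}
\begin{enumerate}
\item For $S=\Spec(R)$, the algebra $\ps{\mathrm{dR}}X$ with its Hodge filtration is the bar construction on $\mathbf R\Gamma(\ul X,\Omega^\bullet(\log D))$, for the augmentations that evaluate functions at $x$ and $y$ and kill the forms of positive degree.
\item For $S=\Spec(\OO_K)$, the algebra $\ps{\mathrm{BK}}X$ has a semilinear Frobenius, and there are equivalences
\[\ps{\mathrm{BK}}X\otimes_{\mathfrak S}\OO_K\simeq(\ps{\mathrm{dR}}X)^\wedge_p,\qquad\ps{\mathrm{BK}}X\otimes_{\mathfrak S}W\simeq{}_{\bx_{\mathbb F}}\mathrm P^{\mathrm{crys}}_{\by_{\mathbb F}}X_{\mathbb F}.\]
If $X$ is proper, each $F_n\,\ps{\mathrm{BK}}X$ is a perfect complex of $\mathfrak S$-modules.
\item For $S=\Spec(W)$, there is an equivalence $(\ps{\mathrm{dR}}X)^\wedge_p\simeq{}_{\bx_{\mathbb F}}\mathrm P^{\mathrm{crys}}_{\by_{\mathbb F}}X_{\mathbb F}$. So the $p$-completed integral bar complex carries a Frobenius, and it depends only on the reduction of $(X,\bx,\by)$ modulo $p$.
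\end{enumerate}
The Frobenius maps and the equivalences respect the length filtrations and the cogroupoid structures.
\end{thm}
\begin{proof}
(1) We have $\Omega^1_{S^\natural/S}=0$, because $e^2=e$ forces $\mathrm{dlog}\,e=0$. Pulling back logarithmic forms along $\bx:S^\natural\to X$ therefore gives a morphism of sheaves of filtered commutative differential graded algebras $x^{-1}\Omega^\bullet_{X/S}\to\OO_S$. It is the morphism described in the statement, and it is natural in $(X,\bx)$. By corollary \ref{unique} it induces $\varepsilon_{\bx}$.

(2) and (3) The Frobenius maps and the comparison equivalences are morphisms of multiplicative log theories, after extension of scalars and base change to $\mathbb F$ where needed. Theorem \ref{pathspace} gives the corresponding morphisms of filtered cogroupoids.

If $X$ is proper, its Breuil--Kisin cohomology is $(p,z)$-complete, and its reduction modulo $(p,z)$ is perfect by the de Rham comparison. So it is perfect, and so is $F_n\,\ps{\mathrm{BK}}X$ by proposition \ref{bar}.
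\end{proof}

\end{document}
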